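# Critical number and collapse dynamics of an attractive Bose-Einstein condensate inside a large repulsive condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a condensate of $N_2$ attractive atoms trapped together with $N_1$ repulsive atoms, as in the ${}^{176}$Yb-${}^{174}$Yb mixture. The coupled Gross-Pitaevskii equations are treated rigorously, in an arbitrary three-dimensional harmonic trap, for large $N_1$. The critical number of the attractive component shows three behaviors. It tends to an explicit constant if $0\le a_{12}<a_{11}$, grows as $N_1^{1/5}$ if $a_{12}=a_{11}$, and falls to zero as $N_1^{-1/15}$, up to a logarithm, if $a_{12}>a_{11}$. For ytterbium the limit is $0.554$ times the critical number of pure ${}^{176}$Yb. In the first regime we also prove that the dynamics with three-body loss converges to a one-component equation on every finite time interval, including the collapse itself.

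## I. Introduction

A trapped condensate with a negative scattering length $a$ is metastable only below a critical number $kL/|a|$, where $L$ is the oscillator length and $k$ depends on the shape of the trap [1,2]. A second species changes this threshold. Fukuhara *et al.* [3] cooled attractive ${}^{176}$Yb together with repulsive ${}^{174}$Yb, and attributed the fast loss of ${}^{176}$Yb to collapse. Chaudhary and Ramakumar [4] simulated this experiment with coupled Gross-Pitaevskii (GP) equations. They computed loss curves, and found that $6\times10^4$ atoms of ${}^{174}$Yb lower the critical number from about 250 to about 220. Ytterbium mixtures were also studied in Ref. [5].

The general problem has been treated with Gaussian trial functions, which suggested that the critical number can be proportional to $N_1$ when the interspecies repulsion is strong [6]. Another approach eliminates the majority component, or bath, and gives the minority a renormalized trap and scattering length [7,8]. It assumes that the minority cloud is smooth on the healing length of the bath and depletes it weakly. These assumptions are in doubt near a collapse. The rigorous results known to us for mixtures establish metastable states at sufficiently small atom numbers [9].

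Two questions therefore remain: how the threshold depends on the size of the bath, and whether a one-component description survives the collapse. We answer both for a large bath, without an ansatz. The renormalized coefficients are those of Refs. [7,8]. What is new is the classification of the threshold into three regimes, the proof of its limit, and the proof of the reduction through collapse.

Section II sets up the model. Section III treats the ground states and the critical number, Sec. IV treats the collapse dynamics, and Sec. V concludes.

## II. Two-component BEC: theoretical model

### A. Equations and critical number

As in Ref. [4], the two species have the same mass $m$ and the same trap. We take $a_{11}>0$, $a_{22}<0$ and $a_{12}\ge0$. Let $\omega=(\omega_1\omega_2\omega_3)^{1/3}$ be the mean trap frequency. We measure length in $L=\sqrt{\hbar/m\omega}$, energy in $\hbar\omega/2$ and time in $2/\omega$. For $(u,v)=\sqrt{8\pi a_{11}}\,L\,(\psi_1,\psi_2)$, the GP equations are

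$$
\begin{aligned}
i\partial_tu&=(-\Delta+V+|u|^2+\beta|v|^2)u,\\
i\partial_tv&=(-\Delta+V+\beta|u|^2-\alpha|v|^2-i\xi|v|^4)v .
\end{aligned}\tag{1}
$$

Here $V=\sum_j(\omega_j/\omega)^2x_j^2$, and $\xi$ is proportional to the three-body loss coefficient $K_3$ of the attractive species. Other loss channels are omitted. We write

$$
\alpha=\frac{|a_{22}|}{a_{11}},\qquad \beta=\frac{a_{12}}{a_{11}},\qquad g=\alpha+\beta^2,\qquad\theta=1-\beta .
$$

The norms are $M=\int|u|^2=8\pi a_{11}N_1/L$ and $n=\int|v|^2=8\pi a_{11}N_2/L$. The letters $c,C$ denote positive constants independent of $M$. The energy is

$$
E=\int\Big[|\nabla u|^2+|\nabla v|^2+V(|u|^2+|v|^2)+\tfrac12|u|^4+\beta|u|^2|v|^2-\tfrac\alpha2|v|^4\Big].\tag{2}
$$

It is defined on the space $\Sigma$ with norm $\|f\|_\Sigma^2=\int(|\nabla f|^2+V|f|^2)$. This space embeds compactly in $L^p$ for $2\le p<6$.

Since $E$ is unbounded below, we use $I(v)=\int|v|^4$ as a collapse coordinate. A pair $(u,v)$ is a *metastable ground state* if, for some $s>I(v)$, it minimizes $E$ among all pairs with the same norms and $I\le s$. A similar definition is used in Ref. [9]. The critical norm $n_c(M)$ is the supremum of the $n$ for which such a state exists, and $N_{2c}=Ln_c/8\pi a_{11}$.

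By compactness, the minimum over $I\le s$ is always attained. A metastable ground state therefore exists whenever there is a *barrier*,

$$
\inf_{I\le s}E<\inf_{I=s}E .\tag{3}
$$

Without loss, a state that starts inside the barrier with energy below its height never collapses.

Taking moduli, we may assume that a metastable ground state is positive. It is then a smooth, rapidly decaying solution of

$$
(-\Delta+V+u^2+\beta v^2)u=\mu u,\qquad(-\Delta+V+\beta u^2-\alpha v^2)v=\nu v .\tag{4}
$$

More generally, we call a positive solution of Eq. (4) *stable* if the second variation of $E$ at fixed norms is nonnegative.

For $\theta>0$, the same definitions apply to the one-component functional

$$
\mathcal E[v]=\int\Big[|\nabla v|^2+\theta V|v|^2-\tfrac g2|v|^4\Big].\tag{5}
$$

Rescaling lengths by $\theta^{-1/4}$ shows that its critical norm is

$$
n_*=8\pi k\,\theta^{-1/4}/g ,\tag{6}
$$

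where $kL/|a_{22}|$ is the critical number of the attractive species alone.

### B. The pure bath

Let $E_0$ be the lowest eigenvalue of $-\Delta+V$. For $\mu>E_0$, let $\eta=\eta_\mu$ be the positive solution of

$$
(-\Delta+V+\eta^2)\eta=\mu\eta .\tag{7}
$$

It is the unique ground state of the pure bath at its norm [10]. For every ball $B_\rho(x)$,

$$
\mu-\max_{B_\rho(x)}V-\pi^2/\rho^2\le\eta^2(x)\le\mu .\tag{8}
$$

The upper bound follows by evaluating Eq. (7) at the maximum of $\eta$. For the lower bound, let $\varphi$ be the first Dirichlet eigenfunction of the ball, with $\varphi(x)=\max\varphi=1$. At a point $y$ where $\eta/\varphi$ is smallest, we have $\Delta\eta/\eta\ge-\pi^2/\rho^2$ and $\eta(y)\le\eta(x)$. Equation (7) at $y$ gives the claim.

We need three further properties for large $\mu$.

**(P1)** *The norm of $\eta$ lies between $c\mu^{5/2}$ and $C\mu^{5/2}$.* By Eq. (8), $\eta^2\ge\mu/2$ on a central ball of radius $c\sqrt\mu$. Conversely, $\int V\eta^2\le\mu\int\eta^2$, so half of the norm lies in $\{V\le2\mu\}$, where $\eta^2\le\mu$.

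**(P2)** *On each fixed ball, $\mu-\eta^2$ and $\nabla\eta/\eta$ stay bounded, and $\mu-\eta^2\to V$ weakly.* The bounds follow from Eq. (8) with $\rho=1$ and the interior gradient estimate for Eq. (7). Thus $\eta/\sqrt\mu\to1$ uniformly on the ball, and $(\mu-\eta^2-V)\eta/\sqrt\mu=-\Delta(\eta/\sqrt\mu)$ tends to zero as a distribution.

**(P3)** *$\eta$ is log-concave.* We recall the argument of Ref. [11]. The flow $\partial_t\psi=\Delta\psi+(\mu-V)\psi-\psi^3$ carries a small multiple of the oscillator ground state monotonically to $\eta$. It is the Trotter limit of three steps: Gaussian convolution, multiplication by $e^{\tau(\mu-V)}$, and $\psi\mapsto(\psi^{-2}+2\tau)^{-1/2}$. Each step preserves log-concavity. For the last one, this is because $\frac12\ln(e^{2z}+2\tau)$ is convex and increasing in $z=-\ln\psi$.

### C. Splitting of the energy

Put $H_0=-\Delta+V+\beta\eta^2$, and let $\eta$ have the same norm as $u$. Writing $u=\eta U$ as in Ref. [12] and completing a square gives the identity

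$$
E[u,v]=E[\eta,0]+\langle v,H_0v\rangle-\tfrac g2I(v)+\mathcal R,\tag{9}
$$

where

$$
\mathcal R=\int\eta^2|\nabla U|^2+\tfrac12\int q^2\ge0,\qquad q=|u|^2-\eta^2+\beta|v|^2 .
$$

This yields a criterion for a barrier. Suppose that $\|\phi\|_2=1$ and $I(\phi)<s$. Suppose also that $\langle f,H_0f\rangle\ge\langle\phi,H_0\phi\rangle+\delta$ for all $f$ with $\|f\|_2=1$ and $I(f)=s$. Then

$$
n_c\ge 2\delta/(gs).\tag{10}
$$

Indeed, $E[\eta,\sqrt n\phi]\le E[\eta,0]+n\langle\phi,H_0\phi\rangle$. By Eq. (9), every pair with $I=n^2s$ exceeds this bound by at least $n\delta-gn^2s/2$.

## III. Ground states and the critical number

**Theorem 1.** *Fix the trap and the scattering lengths, and let $N_1\to\infty$.*

*(a) If $0\le a_{12}<a_{11}$, then*

$$
N_{2c}\longrightarrow\frac{kL}{(1-a_{12}/a_{11})^{1/4}\,\big(|a_{22}|+a_{12}^2/a_{11}\big)} .\tag{11}
$$

*(b) If $a_{12}=a_{11}$, then $cN_1^{1/5}\le N_{2c}\le CN_1^{1/5}$.*

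*(c) If $a_{12}>a_{11}$, then $cN_1^{-1/15}\le N_{2c}\le CN_1^{-1/15}\ln N_1$.*

*The boundedness of $N_2$ in (a), and the upper bounds in (b) and (c), hold for every stable state.*

In particular, $N_{2c}/N_1\to0$ for every $a_{12}\ge0$, contrary to the Gaussian expectation [6].

The ytterbium parameters are $a_{11}=5.55$ nm, $a_{22}=-1.28$ nm and $a_{12}=2.88$ nm [4]. The limit (11), divided by the critical number of pure ${}^{176}$Yb, is then

$$
\theta^{-1/4}\,\frac\alpha g=1.201\times0.461=0.554\tag{12}
$$

in every harmonic trap. The first factor comes from the flattening of the trap, which *raises* the threshold. The reduction comes entirely from the second factor, the attraction mediated by the bath. The product exceeds one when $\beta>0$ is small or close to 1, so a repulsive bath can also stabilize the attractive component.

### A. Bounds obeyed by every stable state

In this subsection $\eta=\eta_\mu$ has the same chemical potential as $u$. It exists because $u>0$ forces $\mu>E_0$. Let $\nu_0$ be the lowest eigenvalue of $H_0$, let $x_0$ be the center of mass of $v^2$, and put $r=|x-x_0|$.

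**Depletion of the bath.** Put $w=\eta^2-u^2$ and $\ell=\ln(\eta/u)$. Equations (4) and (7) give $\Delta u/u-\Delta\eta/\eta=\beta v^2-w$. We multiply by $\zeta^4w$, where $\zeta$ is a cutoff, and integrate by parts as in Ref. [13]:

$$
\int\zeta^4w^2+\int\zeta^4(\eta^2+u^2)|\nabla\ell|^2+4\int\zeta^3w\,\nabla\zeta\cdot\nabla\ell=\beta\int\zeta^4wv^2 .
$$

Completing the square and using $|w|\le\eta^2+u^2$, we obtain

$$
\int\zeta^4w^2\le\beta\int\zeta^4wv^2+4\int\zeta^2|\nabla\zeta|^2|w| .
$$

The same computation applies with all integrals restricted to $\{w<0\}$. There it gives $\|\zeta^2w_-\|_2\le4\|\nabla\zeta\|_4^2$. The right side tends to zero as the radius of the cutoff grows, so $w\ge0$. The unrestricted inequality gives

$$
\|\zeta^2w\|_2\le\beta\|\zeta^2v^2\|_2+4\|\nabla\zeta\|_4^2 ,\tag{13}
$$

and this extends to $\zeta$ equal to 1 near infinity. By $w\ge0$ and (P1), $\mu\ge cM^{2/5}$.

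The equation for $v$ now reads $(H_0-\nu)v=(\alpha v^2+\beta w)v$. Testing it with the ground state of $H_0$ gives $\nu\le\nu_0$. Testing it with $h^2v$ gives

$$
\langle hv,(H_0-\nu)hv\rangle=\int v^2|\nabla h|^2+\int(\alpha v^2+\beta w)h^2v^2 .\tag{14}
$$

With $h=\zeta=1$, Eqs. (13) and (14) imply

$$
\|w\|_2\le\beta\|v^2\|_2,\qquad\langle v,(H_0-\nu)v\rangle\le gI(v).\tag{15}
$$

**Use of stability.** Let $\bar h=n^{-1}\int v^2h$. Vary $v$ by $(h-\bar h)v$, keeping $u$ fixed. The second variation is nonnegative, so

$$
2\alpha\int v^4(h-\bar h)^2\le\int v^2|\nabla h|^2 .\tag{16}
$$

By truncation, this holds whenever $\int v^2(h^2+|\nabla h|^2)$ is finite. We take $h=x_j$, sum over $j$, and apply the Cauchy-Schwarz inequality. For every set $A$,

$$
\int v^4r^2\le\frac{3n}{2\alpha},\qquad\Big(\int_Av^2\Big)^2\le\frac{3n}{2\alpha}\int_A\frac{d^3x}{r^2}.\tag{17}
$$

The last integral is at most $4\pi\rho$ for any ball of radius $\rho$. Hence $B_{2a}(x_0)$, with $a=\alpha n/48\pi$, contains at most half of the norm.

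Choose $0\le\zeta\le1$ equal to 0 on $B_a(x_0)$ and to 1 outside $B_{2a}(x_0)$, with $|\nabla\zeta|\le1/a$. Put $\phi=\zeta^2v$, so that $\|\phi\|_2^2\ge n/2$. We have $\int\zeta^4v^4\le Cn/a^2$ and $\|\nabla\zeta\|_4^4\le C/a$. By Eq. (13), the right side of Eq. (14) with $h=\zeta^2$ is at most $C(n/a^2+1/a)$. Thus

$$
\langle\phi,(H_0-\nu)\phi\rangle\le Cn^{-2}\|\phi\|_2^2 .\tag{18}
$$

Suppose now that $H_0-\nu_0\ge F-K$, for a function $F\ge0$ and a constant $K\ge0$. By Eq. (18), $\nu\le\nu_0$ and Markov's inequality, at least $n/4$ of the norm of $v$ lies in $A=\{F\le2K+2Cn^{-2}\}$. Equation (17) then gives

$$
n\le\frac{24}{\alpha}\int_A\frac{d^3x}{r^2}.\tag{19}
$$

All three upper bounds come from this inequality.

### B. The case $a_{12}<a_{11}$

Write $H_0-\beta\mu=-\Delta+W$, with $W=V+\beta(\eta^2-\mu)$. Equation (8) with $\rho=1$, together with (P2), gives

$$
\tfrac12\theta V-C\le W\le V,\qquad W\to\theta V\ \text{ weakly on each ball.}\tag{20}
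$$

**Compactness.** Consider stable states with $M\to\infty$ and $n\ge n_0>0$, and put $\lambda=\nu-\beta\mu$. Equation (20) gives $\nu_0-\beta\mu\le E_0$. So Eq. (19) applies with $F=\theta V/2$ and constant $K$, and $n$ is bounded. Also $\lambda\le E_0$, and $\lambda\ge-C$ by Eq. (18). Equation (15) becomes

$$
\int|\nabla v|^2+\tfrac12\theta\int Vv^2\le gI+C .\tag{21}
$$

We must still exclude a narrow spike of small norm. Take $h=\ln v$ in Eq. (16):

$$
2\alpha\int v^4(\ln v-\bar h)^2\le gI+C .
$$

With $b=\sqrt{g/\alpha}$, the region $\ln v>\bar h+b$ therefore contributes at most $I/2+C$ to $I$. The remaining region contributes at most $ne^{2\bar h+2b}$.

Jensen's inequality gives $\bar h\le3\ln(n^{-1}\int v^{7/3})$. Hölder's inequality gives

$$
\int v^{7/3}\le\Big(\int v^4r^2\Big)^{7/12}\Big(\int_{r<1}r^{-14/5}\Big)^{5/12}+\int_{r>1}(v^2+v^4r^2),
$$

which is bounded by Eq. (17). Hence $I$ is bounded, and so is $\|v\|_\Sigma$.

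**The limiting equation.** Along a subsequence, $n\to n_\infty$, $\lambda\to\lambda_\infty$, and $v\to v_\infty$ weakly in $\Sigma$ and strongly in $L^2\cap L^4$. By Eq. (15) and (P2), $\mu-u^2$ is bounded in $L^2$ on each ball. Hence $u/\sqrt\mu\to1$ in $L^2$ there. In the identity

$$
(\mu-u^2-V-\beta v^2)\,u/\sqrt\mu=-\Delta(u/\sqrt\mu),
$$

the right side tends to zero as a distribution. So $\mu-u^2\to V+\beta v_\infty^2$ weakly, and

$$
(-\Delta+\theta V-gv_\infty^2)v_\infty=\lambda_\infty v_\infty .\tag{22}
$$

**The limiting energy.** From here on, $\eta$ has norm $M$. Define

$$
\mathcal E_\mu[v]=\int(|\nabla v|^2+W|v|^2)-\tfrac g2I(v).
$$

By Eq. (9), $E-E[\eta,0]-\beta\mu n=\mathcal E_\mu+\mathcal R$. Two facts describe the limit of this quantity.

1. If $v\to f$ weakly in $\Sigma$, then $\liminf\mathcal E_\mu[v]\ge\mathcal E[f]$. This follows from Eq. (20) and the compact embedding, since $W\ge0$ outside a fixed ball.

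2. If $f$ is smooth with compact support and norm $n$, then $\min_u(\mathcal E_\mu[f]+\mathcal R)\to\mathcal E[f]$. To see this, take $u^2=\eta^2-\beta|f|^2+\beta n\chi_\rho$, where $\chi_\rho$ is a smooth bump of radius $\rho$ and integral 1. This $u$ has norm $M$, and $\int q^2\le C\rho^{-3}$. By (P2), the gradient term in $\mathcal R$ is $O(1/\mu)$ at fixed $\rho$. Let $\mu\to\infty$ and then $\rho\to\infty$. The same holds if $f$ is multiplied by factors tending to 1.

**Barriers of $\mathcal E$.** Suppose that $v_\infty$ solves Eq. (22) and minimizes $\mathcal E$ at its own norm $n_\infty$ and its own value of $I$. We claim that $\mathcal E$ has a barrier at each norm $tn_\infty$ with $0<t<1$. We have

$$
\mathcal E[\sqrt t f]=t\Big(\mathcal E[f]+\tfrac g2(1-t)I(f)\Big).
$$

On the surface $I(f)=I(v_\infty)$, this is smallest at $f=v_\infty$. A slight norm-preserving expansion of $v_\infty$ lowers $I$ at first order. It leaves $\mathcal E$ stationary, by Eq. (22). It therefore gives a lower value inside the surface, which proves the claim.

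This also connects $k$ with its usual meaning. At fixed $\lambda$, a minimizer of $\langle f,(-\Delta+\theta V-\lambda)f\rangle/\sqrt{I(f)}$, suitably scaled, satisfies the hypothesis of the claim. So whenever the positive solution at each $\lambda$ is unique, $n_*$ is the largest norm on the stationary branch. For a spherical trap, numerical work gives $k\approx0.575$ [1,2].

**Proof of (a).** Take metastable ground states with $n\to n_\infty>0$. Let $f$ have norm $n_\infty$ and $I(f)\le I(v_\infty)$. After a slight expansion, $f$ is approximated in $\Sigma$ by smooth, compactly supported functions with $I<I(v_\infty)$. Once renormalized, these are admissible competitors for large $M$. Facts 1 and 2 then give $\mathcal E[v_\infty]\le\mathcal E[f]$. By the claim, $n_\infty\le n_*$. Hence $\limsup n_c\le n_*$.

Conversely, let $n<n_*$. Apply the claim to a metastable ground state of $\mathcal E$ with larger norm. It gives a number $s$ and a smooth, compactly supported $f$ of norm $n$ such that

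$$
I(f)<s,\qquad\mathcal E[f]<\inf_{I=s}\mathcal E .
$$

Near-minimizers of $\mathcal E_\mu$ on $I=s$ are bounded in $\Sigma$, by Eq. (20). Facts 1 and 2 therefore give the barrier (3) for all large $M$. Thus $n_c\to n_*$, which by Eq. (6) is Eq. (11). ∎

### C. The case $a_{12}=a_{11}$

Now $\eta$ is itself the ground state of $H_0$, and $\nu_0=\mu$. The attractive atoms can spread over the whole bath.

For the upper bound, use Eq. (19) with $F=V$ and $K=\mu$. If $n\ge1$, it gives $n\le C\sqrt\mu$. Since $u$ is the ground state of the first operator in Eq. (4), a trial function of width $\rho$ gives

$$
\mu\le C\big[\rho^{-2}+\rho^2+(M+n)\rho^{-3}\big].
$$

Choosing $\rho=(M+n)^{1/5}$ yields $n\le C(M+n)^{1/5}$. Hence $n\le CM^{1/5}$.

For the lower bound, let $\eta$ have norm $M$. Write a normalized function as $f=\eta G$, and put

$$
D=\langle f,(H_0-\mu)f\rangle=\int\eta^2|\nabla G|^2 .
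$$

We show that

$$
\|f\|_6^2\le C(D+1/\mu).\tag{23}
$$

Let $B$ be a central ball of radius $c\sqrt\mu$ on which $\eta^2\ge\mu/2$. Let $B'$ be a central ball of radius $C\sqrt\mu$ containing $\{V\le4\mu\}$. For $x\in B'$, let $\Gamma_x$ be the convex hull of $x$ and $B$. The mean $G_B$ of $G$ over $B$ satisfies [14]

$$
|G(x)-G_B|\le C\int_{\Gamma_x}\frac{|\nabla G(y)|}{|x-y|^2}\,d^3y .
$$

By (P3) and $\eta^2\le\mu$, we have $\eta(y)\ge\eta(x)/\sqrt2$ on $\Gamma_x$. The Hardy-Littlewood-Sobolev inequality then gives $\|\eta(G-G_B)\|_{L^6(B')}^2\le CD$. Moreover $|G_B|\le C\mu^{-5/4}$ and $\|\eta\|_{L^6(B')}\le C\mu^{3/4}$. This proves Eq. (23) on $B'$.

For the exterior, take a cutoff $\chi$ that vanishes on $\{V\le\mu\}$ and equals 1 outside $B'$, with $|\nabla\chi|\le C/\sqrt\mu$. Then

$$
\int|\nabla(\chi f)|^2\le\langle\chi f,(H_0-\mu)\chi f\rangle=\int\eta^2|\nabla(\chi G)|^2\le2D+C/\mu ,
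$$

and Sobolev's inequality completes the proof of Eq. (23).

Since $I(f)\le\|f\|_6^3$, the condition $I(f)=s=K\mu^{-3/2}$ forces $D\ge1/\mu$ if the constant $K$ is large. The function $\phi=\eta/\sqrt M$ has $D=0$ and $I(\phi)\le\mu/M<s$. Equation (10) with $\delta=1/\mu$ gives $n_c\ge c\sqrt\mu\ge cM^{1/5}$. ∎

### D. The case $a_{12}>a_{11}$

Here the attractive atoms are pushed into the surface layer of the bath, whose thickness is of order $d=\mu^{-1/6}$ [15]. Near the surface $V=\mu$ we have $|\nabla V|\,d\le Cd^{-2}$. Equation (8) with $\rho=d$ therefore gives $\eta^2\ge(\mu-V)_+-Cd^{-2}$. Since $\beta>1$,

$$
H_0-\mu\ge-\Delta+c|V-\mu|-Cd^{-2}.\tag{24}
$$

Let $\zeta$ be a bump of height 1, supported in a ball of radius $d$ that touches $\{V\le\mu\}$ from outside. Multiplying Eq. (7) by $\zeta^4\eta$ gives

$$
\int\zeta^4\eta^4\le4\int\zeta^2\eta^2|\nabla\zeta|^2 ,
$$

so $\|\zeta^2\eta^2\|_2\le Cd^{-1/2}$ and $\int\zeta^4\eta^2\le Cd$. The function $\phi=\zeta^2/\|\zeta^2\|_2$ thus satisfies

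$$
\nu_0\le\langle\phi,H_0\phi\rangle\le\mu+Cd^{-2},\qquad I(\phi)\le Cd^{-3}.\tag{25}
$$

For the lower bound, let $\eta$ have norm $M$. A normalized $f$ obeys $\|\nabla f\|_2^2\ge cI(f)^{2/3}$. By Eqs. (24) and (25), the criterion (10) applies with $\delta=d^{-2}$ and $s=Kd^{-3}$, for a large constant $K$. It gives $n_c\ge cd\ge cM^{-1/15}$.

For the upper bound, take a stable state with chemical potential $\mu$ and $n\ge d$. By Eqs. (24) and (25), Eq. (19) holds with the shell $A=\{|V-\mu|\le Cd^{-2}\}$. This shell has thickness $O(d)$ around an ellipsoid of size $O(\sqrt\mu)$. Its volume is at most $Cd\mu$, and its volume within any ball of radius $\rho$ is at most $Cd\rho^2$.

The regions $r<d$ and $r>\sqrt\mu$ therefore each contribute at most $Cd$ to Eq. (19). So does each of the $O(\ln\mu)$ dyadic ranges between them. Hence $n\le C\mu^{-1/6}\ln\mu$. This bound decreases for large $\mu$, and $\mu\ge cM^{2/5}$. Part (c) follows. ∎

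## IV. Collapse dynamics

We now include three-body loss and assume $0\le\beta<1$. The initial number of attractive atoms may be any fixed multiple of the critical number. Throughout this section, $\eta$ has norm $M$ and chemical potential $\mu$.

**Theorem 2.** *Let $\xi>0$. Consider smooth, rapidly decaying initial data for Eq. (1), such that $v(0)\to\Psi_0$ in $\Sigma$ and $\mathcal R(0)$ stays bounded as $M\to\infty$. The solutions exist for all $t\ge0$. For every finite $T$, $e^{i\beta\mu t}v(t)\to\Psi(t)$ in $L^2\cap L^4$, uniformly on $[0,T]$. Here $\Psi$ is the unique solution, bounded in $\Sigma$ on $[0,T]$, of*

$$
i\partial_t\Psi=(-\Delta+\theta V-g|\Psi|^2-i\xi|\Psi|^4)\Psi,\qquad\Psi(0)=\Psi_0 .\tag{26}
$$

The hypothesis allows both an undisturbed bath, $u(0)=\eta$, and a bath in equilibrium with $v(0)$. The limit resembles the subsonic limit of the Zakharov system [16].

The theorem gives a scaling law for the loss curves. Substitute

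$$
\Psi(x,t)=\theta^{1/4}(\alpha/g)^{1/2}\,\tilde\Psi(\theta^{1/4}x,\theta^{1/2}t).
$$

Then $\tilde\Psi$ describes the attractive species alone in the original trap, with loss coefficient $\theta^{1/2}(\alpha/g)^2K_3$. For ytterbium this gives

$$
N_2(t)\longrightarrow0.554\,\tilde N(0.694\,t),\tag{27}
$$

where $\tilde N$ is the atom number of pure ${}^{176}$Yb with loss coefficient $0.148K_3$ and the rescaled initial state.

### A. Energy balance

Write $u=e^{-i\mu t}\eta U$, and absorb the phase $e^{i\beta\mu t}$ into $v$. With $\mathbf b=\nabla\eta/\eta$, Eq. (1) becomes

$$
\begin{aligned}
i\partial_tU&=-\Delta U-2\mathbf b\cdot\nabla U+qU,\\
i\partial_tv&=(-\Delta+W+\beta q-g|v|^2-i\xi|v|^4)v .
\end{aligned}\tag{28}
$$

Differentiation gives

$$
\begin{aligned}
\dot n&=-2\xi\int|v|^6,\\
\frac{d}{dt}(\mathcal E_\mu+\mathcal R)&=-2\xi\int\Big[|v|^4|\nabla v|^2+4|v|^4\big|\nabla|v|\big|^2+(W+\beta q-g|v|^2)|v|^6\Big],\\
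\frac{d}{dt}\int|v|^6&\le24\int|v|^4|\nabla v|^2-6\xi\int|v|^{10}.
\end{aligned}
$$

Following Antonelli and Sparber [17], we add $\xi/24$ times the third line to the second. We then use Eq. (20), the bound $2\xi\int_0^t\!\int|v|^6\le n(0)$, and the inequalities

$$
2\xi g|v|^8\le\frac{\xi^2}8|v|^{10}+8g^2|v|^6,\qquad\frac g2|v|^4\le\frac\xi{48}|v|^6+C|v|^2 .
$$

The result is

$$
Y(t)\le C_0+C_1Z(t),\tag{29}
$$

with $C_0$ and $C_1$ independent of $M$ and $t$, where

$$
Y=\|v\|_\Sigma^2+\mathcal R+\int_0^t\!\!\int\big(|v|^4|\nabla v|^2+|v|^{10}\big),\qquad Z=-\beta\int_0^t\!\!\int q|v|^6 .
$$

A smooth solution continues as long as its $\Sigma$ norms and $\int_0^t\!\int|v|^{10}$ stay finite. This is the Strichartz continuation criterion used in Ref. [17]; the cross terms are cubic and obey the same estimates as the cubic term there. Since $q\ge-\mu$, we have $Z\le\beta\mu n(0)/2\xi$. The solution is therefore global for each $M$.

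This bound on $Z$ grows with $\mu$, so we need a better one. Let $T_M\le T$ be the largest time up to which $Y\le2C_0$. We shall show that $Z(T_M)\to0$. Equation (29) then forces $T_M=T$ for large $M$.

### B. Response of the bath

For $t\le T_M$, $q$ is bounded in $L^2$. On a fixed ball, (P2) and the bound on $Y$ give

$$
\|\nabla U\|_2=O(\mu^{-1/2}),\qquad\big\||U|^2-1\big\|_2=O(\mu^{-1}),\qquad\|U\|_6=O(1).
$$

Let $X$ be a smooth vector field of compact support, and put $P=\int X\cdot\mathrm{Im}(\bar U\nabla U)$. Then $P=O(\mu^{-1/2})$. Equation (28) gives

$$
\begin{aligned}
\dot P={}&\int q\,\nabla\!\cdot(|U|^2X)+\mathrm{Re}\int\Big[2\,\partial_jX_l\,\partial_j\bar U\,\partial_lU+U\,\nabla\bar U\cdot\nabla(\nabla\!\cdot X)\Big]\\
&-2\,\mathrm{Re}\int(\mathbf b\cdot\nabla\bar U)(2X\cdot\nabla U+U\,\nabla\!\cdot X).
\end{aligned}
$$

The last two integrals are $O(\mu^{-1/2})$, and $\int q(|U|^2-1)\nabla\!\cdot X=O(\mu^{-1})$. Using $q=\eta^2(|U|^2-1)+\beta|v|^2$, we also find

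$$
\int q\,X\cdot\nabla|U|^2=-\frac12\int(|U|^2-1)^2\,\nabla\!\cdot(\eta^2X)+\beta\int|v|^2X\cdot\nabla|U|^2 .
$$

The first term on the right is $O(\mu^{-1})$. The second is bounded by $C\|v\|_6^2\|U\|_6\|\nabla U\|_2=O(\mu^{-1/2})$. Therefore

$$
\dot P=\int q\,\nabla\!\cdot X+O(\mu^{-1/2}).\tag{30}
$$

Set $q=0$ after $T_M$, and integrate Eq. (30) over an arbitrary time interval. Every weak-* limit of $q$ in $L^\infty_tL^2_x$ then has zero spatial gradient. A constant in $L^2(\mathbb R^3)$ is zero, so $q\to0$ weakly. Sound waves may remain in the bath, but they average out.

### C. Passage to the limit

Freeze $v$ after $T_M$. It is bounded in $\Sigma$. Its time derivative is bounded in the dual of $\Sigma$, because $qv$ is bounded in $L^{3/2}$ and $|v|^4v$ is bounded in $L^{6/5}$. By the Arzelà-Ascoli theorem, a subsequence converges in $L^p$ for $2\le p<6$, uniformly in time. We may assume that $T_M$ also converges.

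The gradient term in $Y$ bounds $|v|^3$ in $L^2_tL^6_x$ on $[0,T_M]$. Thus $\mathbf 1_{[0,T_M]}v$ is bounded in $L^6_tL^{18}_x$ and converges in $L^6_tL^2_x$. By interpolation it converges in $L^6_tL^{12}_x$. Hence $\mathbf 1_{[0,T_M]}|v|^6$ converges strongly in $L^1_tL^2_x$. Since $q\to0$ weakly, $Z(T_M)\to0$. Every subsequence has a further subsequence with this property, so $T_M=T$ for all large $M$.

We can now pass to the limit in the second line of Eq. (28), using $qv\to0$ and $Wv\to\theta V\Psi$ as distributions. The limit $\Psi$ solves Eq. (26).

It remains to prove uniqueness. For two solutions, put $z=\Psi_1-\Psi_2$ and $S=|\Psi_1|^2+|\Psi_2|^2$. The elementary inequalities

$$
\mathrm{Re}\big[(|\Psi_1|^4\Psi_1-|\Psi_2|^4\Psi_2)\bar z\big]\ge\tfrac14S^2|z|^2,\qquad\big||\Psi_1|^2\Psi_1-|\Psi_2|^2\Psi_2\big|\le\tfrac32S|z|
$$

give

$$
\frac{d}{dt}\|z\|_2^2\le\int\big(3gS-\tfrac12\xi S^2\big)|z|^2\le C\|z\|_2^2 .
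$$

So $z=0$, and the whole family converges. ∎

## V. Conclusions

We have determined how a large repulsive condensate changes the collapse threshold of an attractive one. The behavior depends on $a_{12}/a_{11}$. Below one, the threshold tends to the value (11). At one, it grows in proportion to the radius of the bath. Above one, it is set by the thickness of the surface layer and tends to zero. In the first regime, which includes ${}^{176}$Yb-${}^{174}$Yb, the evolution with three-body loss reduces to a one-component equation through the collapse, and the loss curves obey the scaling law (27).

Some points are left open. We have not removed the logarithm in Theorem 1(c), and we have no rate of convergence in Eqs. (11) and (27). With the estimate of 250 atoms for pure ${}^{176}$Yb, Eq. (12) gives a limit of about 140. This is well below the value 220 reported at $N_1=6\times10^4$ [4], but our results do not fix the threshold at that finite $N_1$. The collapse simulations of Ref. [4] have $N_2/N_1=1/3$, so Eq. (27) should be tested on mixtures with a much smaller attractive fraction.
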